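\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\barc}{\overline{\bbC}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\limn}{\lim_{\substack{n\to\infty\\ n\in\mcn}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Ratio asymptotics for regular measures]{Ratio Asymptotics for Regular Measures with General Support}
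\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simanek proved that the orthonormal polynomials of a regular measure on the closed unit disk have ratio asymptotics along a sequence of asymptotic density $1$. We find all supports of positive capacity for which this conclusion holds. They are those for which the equilibrium measure has a support with connected polynomial convex hull, and they include every nondegenerate continuum. We also find the exact weakening of regularity that the conclusion requires, and we settle the corresponding question for $p_{n-q}/p_n$. The main step shows that, for a class of sets containing all finite unions of nondegenerate continua, the polynomials approach an isospectral torus along a sequence of density $1$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Orthogonal polynomials, Ratio asymptotics, Regular measures, Parreau--Widom domains

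\smallskip
\noindent\textbf{Mathematics Subject Classification:} 42C05, 30C85

\section{Introduction}\label{intro}

Let $\mu$ be a finite positive measure on $\bbC$ whose support $S$ is compact and has logarithmic capacity $C>0$. Denote its orthonormal polynomials by $p_n(z)=\kappa_nz^n+\cdots$, with $\kappa_n>0$, and put $\Phi_n=p_n/\kappa_n$ and $a_n=\kappa_{n-1}/\kappa_n$. We write $\ch(\mu)$ for the convex hull of $S$ and $\Omega$ for the unbounded component of $\barc\setminus S$. If $\omega$ is the equilibrium measure of $S$, then the Green function and its complex gradient are
\[
g(z)=\int\log|z-w|\,d\omega(w)-\log C,\qquad G(z)=2\partial g(z)=\int\frac{d\omega(w)}{z-w}.
\]
Let $D$ be the unbounded component of $\barc\setminus\supp(\omega)$ and let $K=\barc\setminus D$. Since $g>0$ on $D$ and $g=0$ quasi-everywhere on $S$, the set $S\cap D$ is polar. Hence $\Omega=D\setminus S$ and $\partial K=\supp(\omega)$. Thus $K$ is the polynomial convex hull of $S$ with a polar set, such as the isolated mass points, removed. If that hull is connected, then $D=\Omega$. Our reference for potential theory is \cite{Ransford}.

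The measure $\mu$ is \textit{regular} if $\kappa_n^{-1/n}\to C$ (see \cite{StaTo}), or equivalently if $N^{-1}\sum_{n\le N}\log a_n\to\log C$. We will call it \textit{almost regular} if
\begin{equation}\label{almost}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\log(a_n+\eps)\ge\log C\qquad\text{for every }\eps>0.
\end{equation}
Every regular measure is almost regular.

Simanek \cite{Sim12} showed that for a regular measure on the closed unit disk, $zp_{n-1}(z)/p_n(z)\to1$ for $|z|>1$ along a sequence of asymptotic density $1$. He obtained a similar result for $[-2,2]$, and one for $p_{n-q}/p_n$ on the lemniscate $|z^q-1|\le1$. For more general regions his theorem assumes convergence of ratios of leading coefficients and good behavior of the Faber polynomials, and it describes only $p_{n-k_n}/p_n$ for an unbounded sequence $k_n$. He points out in \cite[Section 4]{Sim12} the difficulty of obtaining a true analog of the disk theorem.

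Our goal is to prove that analog wherever it can hold. For any regular $\mu$, we show that $p_{n-1}/p_n$ converges near infinity along a sequence of density $1$ \textit{if and only if $K$ is connected} (Theorems \ref{conn} and \ref{step}). In that case, if $\varphi$ is the exterior conformal map of $K$, there is a set $\mcn\subseteq\bbN$ of density $1$ such that
\begin{equation}\label{goal}
\limn\frac{\varphi(z)p_{n-1}(z)}{p_n(z)}=1
\end{equation}
uniformly on compact subsets of $\Omega$, and $|p_n|^2d\mu\to d\omega$ weakly along $\mcn$. The set $K$ may be a nonrectifiable arc, or have a boundary of positive area, and the convergence extends inside the convex hull. For connected $K$, condition (\ref{almost}) is necessary as well as sufficient for (\ref{goal}). Theorem \ref{step} also determines the supports for which $p_{n-q}/p_n$ converges along a sequence of density $1$.

The convergence statements come from Theorem \ref{torus}. It describes the polynomials, along a sequence of density $1$, whenever $D$ is finitely connected, and more generally whenever $D$ is a Parreau--Widom domain on which the direct Cauchy theorem holds. For other infinitely connected domains we prove that the ratios have no limit, but we do not describe their behavior.

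The closest earlier results beyond \cite{Sim12} concern the real line. Simon \cite{SimonCN} proved that a regular Jacobi matrix with essential spectrum $[-2,2]$ approaches the free matrix in the Ces\`aro sense, and conjectured an extension to finite unions of intervals. Kr\"uger \cite{Kruger} proved the conjecture when $\inf a_n>0$, and Eichinger, Luki\'c and Young \cite{ELY} proved it in general. Theorem \ref{torus} carries this result to the complex plane. In the plane, convergence along the full sequence is known under much stronger hypotheses on the set and the measure; see for example \cite{SaffSty,SimLem,Widom69}. The relation between ratio asymptotics and Hessenberg matrices is studied in \cite{SimHess}.

As in \cite{Sim12}, we start from an identity of Saff \cite{Saff}. If $\deg Q\le n$, then $(Q(z)-Q(w))/(z-w)$ is orthogonal to $p_n$ as a function of $w$, so
\begin{equation}\label{saff}
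\int\frac{Q(w)\overline{p_n(w)}}{z-w}\,d\mu(w)=Q(z)\int\frac{\overline{p_n(w)}}{z-w}\,d\mu(w),\qquad z\notin S.
\end{equation}
Following Kr\"uger, we average over $n$ to obtain a stationary random object, and we then use an inequality modeled on Kotani theory (see \cite{SimonKot}). That theory depends on self-adjointness and a three-term recurrence, and here we have neither. Our substitute is the observation that a complex measure of total mass zero and its conjugate have Cauchy transforms with the same norm in $L^2(dA)$, where $dA$ is area measure. This gives an upper bound with a sharp constant. A second moment estimate in the spirit of Makarov \cite{Makarov} shows that it matches the Kotani-type lower bound. The limits are then identified in the Hardy space model of Widom \cite{Widom69} and Sodin--Yuditskii \cite{SY}.

Section \ref{key} contains the estimate, which holds for every support. We apply it to Parreau--Widom sets in Section \ref{pw} and deduce the results on ratio asymptotics in Section \ref{ratio}. The letter $c$ denotes constants that may change from line to line, and
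\[
R=\max_{w\in S}|w|,\qquad d(z)=\dist(z,K).
\]

\section{The Key Estimate}\label{key}

Let $X$ be the space of arrays $\sigma=(\sigma_{jk})_{j,k\in\bbZ}$ of complex measures on $S$ of total variation at most $1$. With entrywise weak convergence, $X$ is compact and metrizable. Set $p_n=0$ for $n<0$ and define $\sigma^{(n)}\in X$ by
\[
d\sigma^{(n)}_{jk}=p_{n+k}\overline{p_{n+j}}\,d\mu .
\]
To any $\sigma\in X$ we attach
\[
M_{jk}=\int w\,d\sigma_{jk}(w),\qquad\alpha_j=M_{j,j-1},\qquad G_{jk}(z)=\int\frac{d\sigma_{jk}(w)}{z-w}.
\]
For $\sigma^{(n)}$ we have $\alpha_0=a_n$, and (\ref{saff}) gives
\begin{equation}\label{finite}
G_{0,-q}/G_{00}=p_{n-q}/p_n,\qquad q\ge0.
\end{equation}

Every limit point $\sigma$ of $\sigma^{(n)}$ as $n\to\infty$ has the following properties. First, $\sigma_{kj}=\overline{\sigma_{jk}}$, $\sigma_{jj}\ge0$, $\sigma_{jk}(S)=\delta_{jk}$, and Bessel's inequality holds:
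\begin{equation}\label{bessel}
\sum_{k\in\bbZ}\Big|\int f\,d\sigma_{jk}\Big|^2\le\int|f|^2d\sigma_{jj}\qquad\text{for continuous }f.
\end{equation}
Second, $M_{jk}=0$ for $j>k+1$, so the entries of powers of $M$ are finite sums, and
\begin{equation}\label{moments}
\int w^r\,d\sigma_{jk}(w)=(M^r)_{jk},\qquad r\ge0.
\end{equation}
In particular, $G_{jk}(z)=\alpha_{k+1}\cdots\alpha_j\,z^{k-j-1}+O(z^{k-j-2})$ at infinity when $j\ge k$. Third, (\ref{saff}) gives $G_{j,k-1}G_{kk}=G_{jk}G_{k,k-1}$ for $j\ge k$. In terms of the meromorphic functions $\rho_k=G_{k,k-1}/G_{kk}$ on $\Omega$, this reads
\begin{equation}\label{cocycle}
G_{j,k-1}=\rho_kG_{jk},\qquad j\ge k.
\end{equation}

By a \textit{stationary limit} we mean a weak limit point $\bbP$ of the probability measures $N^{-1}\sum_{n=1}^N\delta_{\sigma^{(n)}}$ on $X$. It is carried by the limit points of $\sigma^{(n)}$ and is invariant under the shift $(\sigma_{jk})\mapsto(\sigma_{j+1,k+1})$. For the rest of this section, $\mu$ is almost regular, $\bbP$ is a stationary limit, and $\E$ is its expectation. We need three lemmas before the main estimate.

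\begin{lemma}\label{lyap}
We have $\E\log\alpha_0=\log C$. For almost every $z\in\Omega$, the variables $\log|G_{jk}(z)|$, $j\ge k$, are integrable and $\E\log|\rho_0(z)|=-g(z)$.
\end{lemma}

\begin{proof}
By (\ref{almost}), $\E\log(\alpha_0+\eps)\ge\log C$ for every $\eps>0$, so $\E\log\alpha_0\ge\log C$. For $k\ge0$, the function $\log|G_{0,-k}|+(k+1)g$ is subharmonic on $\Omega$, including at infinity, and is locally bounded above uniformly in $\sigma$. Its expectation $u_k$ is therefore subharmonic, with
\[
u_k(\infty)=k\,\E\log\alpha_0-(k+1)\log C>-\infty .
\]
Thus $u_k$ is finite almost everywhere, which proves the integrability.

Put $\lambda=\E\log|\rho_0|$. By (\ref{cocycle}) and stationarity, $u_k=u_0+k(\lambda+g)$ almost everywhere. Divide by $k$ and let $k\to\infty$. We see that $\lambda+g$ has nonnegative distributional Laplacian, so it agrees almost everywhere with a subharmonic function $u$ on $\Omega$. Since $|G_{0,-k}(z)|\le1/\dist(z,S)$, we also get $\lambda\le0$, that is, $u\le g$. The function $g$ is bounded near $\partial\Omega$ and tends to $0$ quasi-everywhere on it, so $u\le0$ by the extended maximum principle. On the other hand, $u_1=u_0+u$ everywhere, so $u(\infty)=\E\log\alpha_0-\log C\ge0$. Hence $u\equiv0$.
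\end{proof}

The next lemma is a form of the Thouless formula. The comparison of traces in its proof is that of \cite[Proposition 2.3]{SimonCD}.

\begin{lemma}\label{dos}
Almost surely every $\sigma_{jk}$ is supported on $K$, so that $G_{jk}$ is analytic on $D$. Moreover, $\E G_{00}=G$ on $D$.
\end{lemma}

\begin{proof}
Let $A_N$ be the compression of multiplication by $w$ to the polynomials of degree less than $N$. Then $\|A_N\|\le R$ and $\Phi_N(z)=\det(z-A_N)$. Fix $|z|\ge3R$. By Cramer's rule, $\Phi_{N-1}(z)/\Phi_N(z)$ is a diagonal entry of $(z-A_N)^{-1}$, so $|z\Phi_{N-1}(z)/\Phi_N(z)-1|\le1/2$. The function $\sigma\mapsto\log|\rho_0(z)/\alpha_0|$ equals $\log|\Phi_{n-1}(z)/\Phi_n(z)|$ at $\sigma^{(n)}$. It is thus bounded and continuous on the part of the closure of $\{\sigma^{(n)}\}$ where $\alpha_0>0$, and this part has probability $1$. Along the sequence of $N$ that defines $\bbP$, we obtain
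\[
\frac1N\log|\Phi_N(z)|\to\E\log\alpha_0-\E\log|\rho_0(z)|.
\]
We also have $\langle A_N^rp_n,p_n\rangle=\int w^r|p_n|^2d\mu$ when $n+r<N$. Hence $\Tr A_N^r$ differs from $\sum_{n<N}\int w^r|p_n|^2d\mu$ by at most $2rR^r$. Expanding $\log\det(1-A_N/z)$ in powers of $1/z$, we find that the same limit equals $\int\log|z-w|\,d\nu(w)$, where $\nu=\E\sigma_{00}$.

By Lemma \ref{lyap}, the potentials of $\nu$ and $\omega$ agree near infinity. They therefore agree on $\Omega$, and so almost everywhere on $D$. Taking Laplacians gives $\nu(D)=0$, and differentiating gives $\E G_{00}=G$. By stationarity every $\sigma_{jj}$ is almost surely supported on $K$, and (\ref{bessel}) extends this to $\sigma_{jk}$.
\end{proof}

For finite $z\in D$, define
\[
W_j(z)=\tfrac12|G_{jj}(z)|^2+\sum_{k<j}|G_{jk}(z)|^2 .
\]
By (\ref{bessel}), $W_j\le d^{-2}$.

\begin{lemma}\label{energy}
There is a constant $c$ such that for $0<\delta\le1$,
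\[
\int_{\{d\ge\delta,\ g<1\}}\E W_0\,dA\le\pi\log(1/\delta)+c.
\]
\end{lemma}

\begin{proof}
Let $\ell_\delta(z)=\log|z|^2$ for $|z|\ge\delta$, and $\ell_\delta(z)=\log\delta^2+|z|^2/\delta^2-1$ otherwise. This is a real $C^1$ function. Its derivative $c_\delta=\partial\ell_\delta$ equals $1/z$ for $|z|\ge\delta$ and $\bar z/\delta^2$ otherwise. Put $G_{jk}^\delta=c_\delta*\sigma_{jk}$. By Lemma \ref{dos}, $G^\delta_{jk}=G_{jk}$ where $d\ge\delta$.

If $k\ne0$, then $\sigma_{0k}$ has total mass zero, so $v=\ell_\delta*\sigma_{0k}$ satisfies $v=O(|z|^{-1})$ and $\nabla v=O(|z|^{-2})$. Its Jacobian $|\partial v|^2-|\bar\partial v|^2$ therefore has integral zero over $\bbC$. Since $\partial v=G^\delta_{0k}$ and $\bar\partial v=\overline{G^\delta_{k0}}$, stationarity gives
\[
\E\int|G_{0k}^\delta|^2dA=\E\int|G_{k0}^\delta|^2dA=\E\int|G_{0,-k}^\delta|^2dA .
\]
Choose $r\ge2R+2$ so that $\{g<1\}\subseteq\{|z|\le r\}$. By the last identity, twice the integral in the lemma is at most
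\[
\E\int_{|z|\le r}\sum_{k\in\bbZ}|G^\delta_{0k}|^2dA+\E\int_{|z|>r}\sum_{k\ne0}|G^\delta_{0k}|^2dA .
\]
By (\ref{bessel}), the first term is at most
\[
\int_{|z|\le2r}|c_\delta|^2dA=2\pi\log(2r/\delta)+\pi/2 .
\]
In the second term we apply (\ref{bessel}) to $f(w)=(z-w)^{-1}-z^{-1}=O(|z|^{-2})$, and obtain a bound independent of $\delta$.
\end{proof}

Now define
\[
h_{jk}=\frac{G_{jk}}{G}\quad(j\ge k),\qquad x_j=\frac{|G_{jj}|^2}{2gW_j},\qquad\Lambda=\frac{2g\,\E W_0}{|G|^2}-1 .
\]
The following theorem says that the nonrandom function $\Lambda$ controls how far $h_{jj}$ is from being positive, and it bounds the average size of $\Lambda$.

\begin{theorem}\label{keyest}
At almost every point of $D$ we have $\Lambda\ge0$ and
\begin{gather}
|\rho_j|^2=\frac{x_{j-1}}{x_j}\cdot\frac{1-gx_j}{1+gx_{j-1}}\quad\text{almost surely},\label{rec}\\
\E x_j\le1,\qquad\E|h_{jj}-x_j|\le\Lambda^{1/2},\qquad\E|h_{jk}|\le(1+\Lambda)^{1/2}.\label{close}
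\end{gather}
Furthermore, for $0<\delta\le1$,
\begin{equation}\label{sum}
\int_{\{d\ge\delta,\ g<1\}}(1+\Lambda)\,\frac{|G|^2}{2\pi g}\,dA\le\log(1/\delta)+c.
\end{equation}
\end{theorem}

\noindent\textit{Remark.} The coefficient $1$ of $\log(1/\delta)$ is essential. For the domains of the next section, the term $1$ in $1+\Lambda$ already accounts for the whole logarithm, which forces $\Lambda$ to be small on average.

\begin{proof}
Fix a point at which Lemma \ref{lyap} applies and $G\ne0$. Almost surely $0<gx_j<1$, and $\log x_j$ is integrable because $W_j\le d^{-2}$. By (\ref{cocycle}),
\[
\frac1{2gx_j}-\frac12=|\rho_j|^2+|\rho_j\rho_{j-1}|^2+\cdots=|\rho_j|^2\Big(\frac1{2gx_{j-1}}+\frac12\Big),
\]
which is (\ref{rec}). Take logarithms and expectations in (\ref{rec}). Stationarity and Lemma \ref{lyap} give
\[
2g=\E\log\frac{1+gx_0}{1-gx_0}\ge2g\,\E x_0 ,
\]
so $\E x_j\le1$. By definition $\E(|h_{jj}|^2/x_j)=1+\Lambda$, and $\E h_{jj}=1$ by Lemma \ref{dos}. Therefore
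\[
0\le\E\frac{|h_{jj}-x_j|^2}{x_j}=(1+\Lambda)-2+\E x_j\le\Lambda .
\]
The Schwarz inequality now gives the second bound in (\ref{close}). It also gives the third, since (\ref{cocycle}) and (\ref{rec}) imply $|h_{jk}|^2\le|h_{jj}|^2x_k/x_j$. Finally, (\ref{sum}) restates Lemma \ref{energy}.
\end{proof}

\section{Application: Measures on Parreau--Widom Sets}\label{pw}

We first recall some function theory from \cite{Hasumi,SY}. The domain $D$ is a (regular) \textit{Parreau--Widom domain} if $g\to0$ at every point of $\partial D$ and $\sum_\xi g(\xi)<\infty$. Here $\xi$ runs over the critical points of $g$, that is, the finite zeros of $G$ in $D$, counted with multiplicity. We assume this throughout the section.

Let $\fz:\bbD\to D$ be a universal covering with $\fz(0)=\infty$, let $\Gamma$ be its covering group, and let $m$ be normalized arc length on $\partial\bbD$. We identify functions on $D$ with their lifts to $\bbD$. Let $B$ be the Blaschke product with zeros $\fz^{-1}(\infty)$. Then $|B|=e^{-g}$, the function $B\fz$ is bounded, and we normalize $B$ by $(B\fz)(0)=C$. The boundary values of $\fz$ carry $m$ to $\omega$. Let $\Delta$ be the Blaschke product whose zeros are the lifts of the critical points.

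For a unimodular character $\chi$ of $\Gamma$, set
\[
H^2(\chi)=\{F\in H^2(\bbD):F\circ\gamma=\chi(\gamma)F\text{ for all }\gamma\in\Gamma\}.
\]
Let $f_\chi\in H^2(\chi)$ be the normalized reproducing kernel at $0$. It is characterized by $f_\chi(0)>0$ and
\begin{equation}\label{repro}
\int F\overline{f_\chi}\,dm=F(0)/f_\chi(0),\qquad F\in H^2(\chi).
\end{equation}
Widom's theorem \cite{Widom71} guarantees that $f_\chi$ exists and that $c_*\le f_\chi(0)\le1$, with $c_*>0$ independent of $\chi$.

One says that the \textit{direct Cauchy theorem} (DCT) holds if $\int F\,dm=F(\infty)$ for every meromorphic function $F$ on $D$ with $\Delta F\in H^1(\bbD)$. If $K$ has finitely many components, then none is a point, because $\omega$ has no atoms. In that case $D$ is a Parreau--Widom domain, and DCT is the residue theorem on a conformally equivalent domain with analytic boundary. Complements of homogeneous subsets of $\bbR$ give infinitely connected examples \cite{SY}.

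Let $\beta$ be the character of $B$ and define
\[
e_j^\chi=B^{-j}f_{\chi\beta^j},\qquad j\in\bbZ.
\]
All of these functions have character $\chi$, so their quotients are meromorphic on $D$. Since $H^2(\chi)=\bbC f_\chi\oplus BH^2(\chi\beta^{-1})$, the family $\{e^\chi_j\}_{j\le k}$ is an orthonormal basis of $B^{-k}H^2(\chi\beta^k)\subseteq L^2(m)$.

\begin{theorem}\label{torus}
Suppose $D$ is a Parreau--Widom domain on which DCT holds. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ is almost regular.
\item[(b)] There are a set $\mcn\subseteq\bbN$ of density $1$ and characters $\chi_n$ such that, for all $j,k\in\bbZ$ and all continuous $f$ on $S$,
\[
\limn\Big(\int f\,p_{n+k}\overline{p_{n+j}}\,d\mu-\int f(\fz)\,e_k^{\chi_n}\overline{e_j^{\chi_n}}\,dm\Big)=0 .
\]
\end{enumerate}
When they hold, we have for every $q\ge1$
\begin{equation}\label{torusrat}
\limn\Big(\frac{p_{n-q}}{p_n}-\frac{e_{-q}^{\chi_n}}{e_0^{\chi_n}}\Big)=0
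\end{equation}
uniformly on compact subsets of $\barc\setminus\ch(\mu)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Level Curves of the Green Function.}

We use the classical coordinates given by the Green lines. Let $\tilde g$ be the conjugate of $g$. Near infinity, $g+i\tilde g$ has an inverse $Z(t+i\theta)$, where $\theta\in\bbR/2\pi\bbZ$. Continue $Z$ along each gradient line of $g$ as $t$ decreases, stopping if the line reaches a critical point. A critical point of multiplicity $k$ stops at most $k+1$ lines. We obtain a univalent map $Z$ on the half-cylinder $\{t>0\}$ with slits $\{t+i\theta_l:0<t\le t_l\}$ removed, where $\sum t_l\le2\sum g(\xi)<\infty$.

The image of $Z$ omits only finitely many points of each level curve, and $G(Z)Z'=1$. The map $\theta\mapsto Z(t+i\theta)$ carries $d\theta/2\pi$ to the harmonic measure $\omega_t$ of $\{g>t\}$ at infinity. For small $\eps>0$, put $L=\log(1/\eps)$ and consider on $\{\eps<g<1\}$ the probability measure and the function
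\[
d\Pi_\eps=\frac{dt\,d\theta}{2\pi tL}=\frac{|G|^2\,dA}{2\pi gL},\qquad Y=\frac{\log^+(1/d)}{L}.
\]

\begin{lemma}\label{geom}
As $\eps\to0$, we have $\int Y\,d\Pi_\eps=O(1)$, and $\Pi_\eps(Y>1+\eta)\to0$ for every $\eta>0$.
\end{lemma}

\begin{proof}
For $t<1$, let $r=r(t,\theta)$ be the least of $t/2$ and the distances $|\theta-\theta_l|$ for which $t_l\ge t/2$. Then $Z$ is univalent on the disk of radius $r$ about $t+i\theta$. Put $u=\log|G(Z)|=-\log|Z'|$. Koebe's estimates $d(Z)\ge r|Z'|/4$ and $|Z''/Z'|\le4/r$ give
\begin{equation}\label{koebe}
\log^+(1/d)\le\log(4/r)+u^+,\qquad|\nabla u|\le4/r .
\end{equation}
For the first assertion, note that
\[
\int\log(1/r)\,d\theta\le2\pi\log(2/t)+t\cdot\#\{l:t_l\ge t/2\}\le2\pi\log(2/t)+2\sum t_l .
\]
The Poisson--Jensen formula for $\log|G|+g$ on $\{g>t\}$ gives
\[
\int u\,\frac{d\theta}{2\pi}=\sum_\xi(g(\xi)-t)^+-t-\log C\le c .
\]
Also, $2u^-\le\log(1/t)+t|G|^{-2}$, and $\int t|G|^{-2}d\Pi_\eps$ is the area of $\{\eps<g<1\}$ divided by $2\pi L$. Hence $\int u^+d\Pi_\eps=O(L)$, and (\ref{koebe}) proves the first assertion.

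For the second, fix a small $\tau>0$ and let
\[
E=\{\theta:|\theta-\theta_l|\ge\min(t_l,\tau)\text{ for all }l\},\qquad s(\theta)=\dist(\theta,E).
\]
On the region $\{t\le\tau,\ s\le t/4\}$ we have $r\ge t/4$. There $|\nabla u|\le16/t$, and integration in $t$ gives $|u|\le c\log(1/t)$, where constants may now depend on $\tau$.

Choose a smooth cutoff $\Xi$ that equals $1$ where $s\le t/10$ and $0$ where $s\ge t/5$, and whose derivatives of order $k\le2$ are $O(t^{-k})$. For example, mollify the indicator of $\{s\le3t/20\}$ at scale $t/100$. Let $b(t)$ be the length of $\{\theta:t/10\le s(\theta)\le t/5\}$. By Fubini's theorem, $\int_0^\tau b(t)\,dt/t\le2\pi\log2$. Since $u$ is harmonic, the function $V(t)=\int(\Xi u)^2d\theta$ satisfies
\[
V''(t)=\int(\partial_t^2+\partial_\theta^2)(\Xi u)^2\,d\theta\le\frac{c}{t^2}\big(1+b(t)\log^2t\big),\qquad t\le\tau .
\]
Integrating twice and using dominated convergence, we get
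\[
V(t)\le c+c\int_t^\tau\big(1+b(y)\log^2y\big)\frac{dy}{y}=o(\log^2t),\qquad t\to0 .
\]
Thus the $\Pi_\eps$-integral of $u^2$ over $\{\theta\in E,\ t\le\tau\}$ is $o(L^2)$. On this set, (\ref{koebe}) gives $Y\le1+(\log16+|u|)/L$. Since $\Pi_\eps(t>\tau)\to0$, Chebyshev's inequality yields
\[
\limsup_{\eps\to0}\Pi_\eps(Y>1+\eta)\le\frac1\pi\sum_l\min(t_l,\tau).
\]
The right side tends to $0$ with $\tau$.
\end{proof}

\subsection{Boundary Values.}

The next lemma plays the role of the reflectionless property of Jacobi matrices.

\begin{lemma}\label{bdry}
Let $\mu$ be almost regular and let $\bbP$ be a stationary limit. Almost surely, for all $j\ge k$, we have $\Delta h_{jk}\in H^{1/2}(\bbD)$, $h_{jj}\in L^1(m)$, and
\[
h_{jj}>0,\qquad|h_{jk}|^2=h_{jj}h_{kk}\qquad m\text{-almost everywhere on }\partial\bbD .
\]
\end{lemma}

\begin{proof}
Taking $\delta=\eps^y$ in (\ref{sum}) gives
\begin{equation}\label{layers}
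\int_{\{Y\le y\}}(1+\Lambda)\,d\Pi_\eps\le y+c/L,\qquad y>0 .
\end{equation}
With $y=1+\eta$, Lemma \ref{geom} shows that $\int_{\{Y\le1+\eta\}}\Lambda\,d\Pi_\eps\le\eta+o(1)$. Since $\Lambda\ge0$ and $\eta$ is arbitrary, $\Pi_\eps(\Lambda>\eta')\to0$ for every $\eta'>0$.

Summing (\ref{layers}) over dyadic ranges of $Y$ gives $\int(1+\Lambda)(1+Y)^{-2}d\Pi_\eps=O(1)$. By H\"older's inequality and Lemma \ref{geom},
\[
\int(1+\Lambda)^{1/3}d\Pi_\eps\le\Big(\int\frac{1+\Lambda}{(1+Y)^2}\,d\Pi_\eps\Big)^{1/3}\Big(\int(1+Y)\,d\Pi_\eps\Big)^{2/3}=O(1).
\]
These two facts imply $\int\Lambda^{1/4}d\Pi_\eps\to0$. Consequently there are levels $\tau_i\downarrow0$ such that (\ref{rec}) and (\ref{close}) hold $\omega_{\tau_i}$-almost everywhere and $\int\Lambda^{1/4}d\omega_{\tau_i}\to0$. By (\ref{close}),
\begin{equation}\label{levels}
\E\int|h_{jk}|^{1/2}d\omega_{\tau_i}=O(1),\qquad\E\int|h_{jj}-x_j|^{1/2}d\omega_{\tau_i}\to0 .
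\end{equation}
The function $|\Delta h_{jk}|^{1/2}$ is single valued and subharmonic on $D$, so its $\omega_t$-means increase as $t\downarrow0$. By (\ref{levels}) they are almost surely bounded. The function then has a harmonic majorant, which means that $\Delta h_{jk}\in H^{1/2}$.

To pass from the level curves to $\partial\bbD$, run a Brownian motion in $\bbD$ from $0$, independent of $\sigma$. Its exit point $\zeta$ has law $m$. By martingale convergence, a quotient of bounded analytic functions tends along almost every path to its nontangential value at $\zeta$. This applies to $B$ and to each $h_{jk}$. Let $\zeta_i$ be the first point of the path at which $g=\tau_i$. The corresponding times increase to the exit time, and $\fz(\zeta_i)$ has law $\omega_{\tau_i}$.

Thus $h_{jk}(\zeta_i)\to h_{jk}(\zeta)$ almost surely, and (\ref{levels}) shows that $x_j(\zeta_i)\to h_{jj}(\zeta)$ in probability. Hence $h_{jj}(\zeta)\ge0$, and Fatou's lemma gives $\E\int h_{jj}\,dm\le1$. Since $h_{jj}\not\equiv0$, its boundary values are nonzero almost everywhere. Finally, $g(\zeta_i)\to0$, so (\ref{rec}) yields $|\rho_j(\zeta)|^2=h_{j-1,j-1}(\zeta)/h_{jj}(\zeta)$. By (\ref{cocycle}), this proves the formula for $|h_{jk}|^2$.
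\end{proof}

\subsection{Proof of Theorem \ref{torus}.}

Define $\sigma^\chi\in X$ by
\[
\int f\,d\sigma^\chi_{jk}=\int f(\fz)\,e_k^\chi\overline{e_j^\chi}\,dm .
\]
Assume (a) and let $\bbP$ be a stationary limit. The first two steps show that almost every $\sigma$ is one of the arrays $\sigma^\chi$.

\smallskip
\noindent\textit{Step 1: The ratios.}
Let $O_j\in H^2$ be the outer function with $|O_j|^2=h_{jj}$ on $\partial\bbD$ and $O_j(0)>0$. Almost surely all $\alpha_j$ are positive, so $h_{jk}$ vanishes to order exactly $j-k$ at infinity. By Lemma \ref{bdry},
\[
\Delta h_{jk}=B^{j-k}I_{jk}O_jO_k,\qquad j\ge k,
\]
where $I_{jk}$ is inner and $I_{jk}(0)\ne0$. Let $I_k$ be the greatest common inner divisor of $\{I_{jk}:j\ge k\}$, with $I_k(0)>0$, and put $F_k=I_kO_k$. Outer factors and greatest common divisors are unique up to unimodular constants, so each of these functions has a character. Say $F_k\in H^2(\vartheta_k)$.

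Let $F\in H^2(\vartheta_k)$. The function $Fh_{kk}/F_k$ is meromorphic on $D$ and has boundary values $F\overline{F_k}$. Its product with $\Delta$ is $F\,(I_{kk}/I_k)\,O_k\in H^1$. Since $h_{kk}=1$ at infinity, DCT gives $\int F\overline{F_k}\,dm=F(0)/F_k(0)$. By (\ref{repro}), $F_k=f_{\vartheta_k}$.

By (\ref{cocycle}), $I_{j,k-1}=U_kI_{jk}$ for all $j\ge k$, where $U_k=\rho_kO_k/(BO_{k-1})$ does not depend on $j$. Hence $U_kI_k$ is a greatest common divisor of $\{I_{j,k-1}:j\ge k\}$, and so it is divisible by $I_{k-1}$. In other words,
\[
\rho_k=BJ_kF_{k-1}/F_k\qquad\text{with }J_k\text{ inner}.
\]
Multiplying by $\fz$ and evaluating at $0$ gives
\[
\alpha_k=C\,J_k(0)\,F_{k-1}(0)/F_k(0).
\]
The numbers $F_k(0)\in[c_*,1]$ form a stationary sequence of random variables. (For measurability, note that by Beurling's theorem $I_k(0)$ is the supremum of $|F(0)|/\|F\|_2$ over a countable family of polynomial combinations $F$ of the $I_{jk}$.) Lemma \ref{lyap} therefore gives $\E\log J_k(0)=0$. Since $0<J_k(0)\le1$, almost surely $J_k\equiv1$ for all $k$. As $\rho_k$ is single valued on $D$, it follows that $\vartheta_k=\beta\vartheta_{k-1}$. With $\chi=\vartheta_0$, we have shown that
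\begin{equation}\label{ident}
\rho_k=e_{k-1}^\chi/e_k^\chi,\qquad k\in\bbZ .
\end{equation}

\smallskip
\noindent\textit{Step 2: The measures.}
By (\ref{moments}), $zG_{k+1,k}=\sum_{j\le k+1}G_{k+1,j}M_{jk}$ as formal series in $1/z$. Dividing by $G_{k+1,k+1}$ and using (\ref{cocycle}) and (\ref{ident}), we get
\[
z\,\frac{e^\chi_k}{e^\chi_{k+1}}=\sum_{j\le k+1}M_{jk}\,\frac{e^\chi_j}{e^\chi_{k+1}} .
\]
The quotient $e^\chi_j/e^\chi_{k+1}$ vanishes to order exactly $k+1-j$ at infinity, so this identity determines the $M_{jk}$. Expanding $\fz e_k^\chi\in B^{-k-1}H^2(\chi\beta^{k+1})$ in the basis $\{e^\chi_j\}_{j\le k+1}$ shows that the matrix attached to $\sigma^\chi$ satisfies the same identity, and that (\ref{moments}) holds for $\sigma^\chi$. Thus $\sigma$ and $\sigma^\chi$ have the same matrix $M$. It follows that $\sigma_{jk}$ and $\sigma^\chi_{jk}$ give the same integral to every polynomial. Interchanging $j$ and $k$ gives the same conclusion for conjugates of polynomials.

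Since $\bbC\setminus K$ is connected, the Walsh--Lebesgue theorem \cite[Chapter II]{Gamelin} says that real parts of polynomials are uniformly dense in the real continuous functions on $\partial K$. The measures $\sigma_{jk}^\chi$ are supported on $\partial K$, so it remains to show that the $\sigma_{jk}$ are too. By stationarity and (\ref{bessel}), it suffices to treat $\sigma_{00}$. By (\ref{bessel}) and Parseval's identity,
\[
\int|w|^2d\sigma_{00}\ge\sum_j|M_{j0}|^2=\int|w|^2d\sigma_{00}^\chi .
\]
Given $\eta>0$, choose a polynomial $P$ such that $v=|w|^2-\Real P$ satisfies $|v|\le\eta$ on $\partial K$. Then $v\le\eta$ on $K$ by the maximum principle. Averaging $v$ over the circle of radius $\dist(w,\partial K)$ about $w\in K$ gives $v(w)+\dist(w,\partial K)^2\le\eta$. Therefore
\[
\int\dist(w,\partial K)^2d\sigma_{00}\le\eta-\int v\,d\sigma_{00}\le\eta-\int v\,d\sigma^\chi_{00}\le2\eta .
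\]
So $\sigma_{00}$ is supported on $\partial K$, and $\sigma=\sigma^\chi$ almost surely.

\smallskip
\noindent\textit{Step 3: The equivalence.}
The distance in $X$ to the set of all $\sigma^\chi$ is a continuous function, and we have shown that its integral against every stationary limit is zero. Its values at $\sigma^{(n)}$ therefore tend to $0$ in the Ces\`aro sense. Being nonnegative, they tend to $0$ along a set $\mcn$ of density $1$. Choose $\chi_n$ so that $\sigma^{\chi_n}$ realizes the distance from $\sigma^{(n)}$ to within $1/n$. Then (b) holds, because $\sigma\mapsto\int f\,d\sigma_{jk}$ is uniformly continuous on $X$.

Conversely, assume (b). For $\sigma^\chi$, formula (\ref{repro}) gives $\alpha_j=Cf_{\chi\beta^{j-1}}(0)/f_{\chi\beta^j}(0)$, so $\alpha_1\cdots\alpha_q\ge c_*C^q$. Hence
\[
\liminf_{n\to\infty,\ n\in\mcn}\ \sum_{j=1}^q\log(a_{n+j}+\eps)\ge q\log C+\log c_* .
\]
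The summands are bounded, since $0<a_n\le R$. Averaging over $n$, dividing by $q$, and letting $q\to\infty$ gives (\ref{almost}).

\smallskip
\noindent\textit{Step 4: Formula (\ref{torusrat}).}
Let $z=\fz(a)$ be finite. The function
\[
\frac{e_0^\chi(a)e_{-q}^\chi-e_{-q}^\chi(a)e_0^\chi}{z-\fz}
\]
belongs to $H^2(\chi)$, since its numerator vanishes on $\fz^{-1}(z)$. It vanishes at $0$, so it is orthogonal to $e_0^\chi$. For $\sigma^\chi$ we thus have
\begin{equation}\label{modelrat}
G_{0,-q}/G_{00}=e_{-q}^\chi/e_0^\chi .
\end{equation}
By (b), the Cauchy transforms of corresponding entries of $\sigma^{(n)}$ and $\sigma^{\chi_n}$ differ by $o(1)$ along $\mcn$, locally uniformly on $\Omega$. The Cauchy transform of any probability measure on $S$ has modulus at least $\dist(z,\ch(\mu))/\max_{w\in S}|z-w|^2$, as one sees by rotating and taking real parts (compare \cite[Lemma 2.1]{Sim12}). Hence (\ref{finite}) and (\ref{modelrat}) give (\ref{torusrat}) on compact subsets of $\bbC\setminus\ch(\mu)$. The maximum principle extends the convergence to infinity. \qed

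\section{Application: Ratio Asymptotics}\label{ratio}

\subsection{Connected Sets.}

When $K$ is connected, let $\varphi$ be the conformal map of $D$ onto $\barc\setminus\overline{\bbD}$ with $\varphi(z)\sim z/C$ at infinity.

\begin{theorem}\label{conn}
Suppose $K$ is connected. The following are equivalent, and they all hold if $\mu$ is regular:
\begin{enumerate}
\item[(a)] $\mu$ is almost regular.
\item[(b)] $\kappa_{n-1}/\kappa_n\to C$ along a set of density $1$.
\item[(c)] There is a set $\mcn\subseteq\bbN$ of density $1$ along which $\varphi\,p_{n-1}/p_n\to1$ uniformly on compact subsets of $\Omega$.
\end{enumerate}
In this case $\mcn$ can be chosen so that, in addition, $|p_n|^2d\mu\to d\omega$ weakly along $\mcn$.
\end{theorem}

\noindent\textit{Remark.} Taking $K=\overline{\bbD}$ or $K=[-2,2]$ recovers the results of \cite[Section 3]{Sim12} on ratio asymptotics and weak limits along sequences of density $1$.

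\begin{proof}
Evaluation at infinity shows that (c) implies (b), and (b) clearly implies (a). Assume (a) and apply Theorem \ref{torus}. The group $\Gamma$ is trivial, so there is only one character, and $B=1/\varphi$ and $e_j=\varphi^j$. The case $j=k=0$ of Theorem \ref{torus}(b) is the weak convergence.

By (\ref{modelrat}), the functions $G_{00}$ and $G_{0,-1}$ attached to $\sigma^{(n)}$ converge along $\mcn$ to $G$ and $G/\varphi$, locally uniformly on $\Omega$. Since $G=\varphi'/\varphi$ has no finite zeros, (\ref{finite}) gives (c) on compact subsets of $\Omega\setminus\{\infty\}$. The maximum principle covers a neighborhood of infinity.
\end{proof}

Along this sequence, the comparison theorem \cite[Theorem 2.2]{Sim12} also extends from the exterior of the convex hull to all of $\Omega$.

\begin{corollary}
Let $K$ be connected, let $\mu$ be almost regular, and let $\mcn$ be as in the last sentence of Theorem \ref{conn}. If the polynomials $Q_n(z)=\tau_nz^n+\cdots$ satisfy $\|Q_n\|_{L^2(\mu)}\to1$ and $\tau_n/\kappa_n\to1$, then $Q_n/p_n\to1$ along $\mcn$, uniformly on compact subsets of $\Omega$.
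\end{corollary}

\begin{proof}
We have $\|Q_n-p_n\|^2=\|Q_n\|^2+1-2\Real(\tau_n/\kappa_n)\to0$. By (\ref{saff}),
\[
\Big(\frac{Q_n(z)}{p_n(z)}-1\Big)\int\frac{|p_n(w)|^2}{z-w}\,d\mu(w)=\int\frac{(Q_n(w)-p_n(w))\overline{p_n(w)}}{z-w}\,d\mu(w).
\]
The right side tends to $0$, and the integral on the left tends to $\varphi'/\varphi$ along $\mcn$. We conclude as in the proof of Theorem \ref{conn}.
\end{proof}

\noindent\textbf{Example.} Let $\mu$ be area measure on an arbitrary bounded connected open set $U$. Exhaust $U$ by an increasing sequence of continua $E_i$. The mean value inequality gives $\|\Phi_n\|_{L^2(\mu)}\ge c_i\max_{E_i}|\Phi_n|\ge c_i\operatorname{cap}(E_i)^n$ with $c_i>0$. By the Carath\'eodory kernel theorem, $\operatorname{cap}(E_i)\to\operatorname{cap}(\overline U)$, so (\ref{almost}) holds. Thus the Bergman polynomials of every bounded domain satisfy (\ref{goal}).

\medskip

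\noindent\textbf{Example.} A variant of an example in \cite[Section 3.1]{Sim12} shows that density $1$ cannot be improved. By Verblunsky's theorem \cite[Chapter 1]{OPUC}, every sequence $a_n\in(0,1]$ arises from a measure on the unit circle. Let $\mathcal E$ be any infinite set of density $0$, and take $a_n=1/2$ on $\mathcal E$ and $a_n=1$ elsewhere. The measure is regular on the circle, and the convergence in (\ref{goal}) fails at infinity along $\mathcal E$. If instead $a_n=e^{-n}$ when $n$ is a power of $2$ and $a_n=1$ otherwise, then the measure is almost regular but not regular.

\subsection{Arbitrary Sets.}

Our last theorem makes no assumption on the geometry of $S$.

\begin{theorem}\label{step}
Let $\mu$ be regular, or merely almost regular, and let $q\ge1$. The following are equivalent:
\begin{enumerate}
\item[(a)] There is a set of density $1$ along which $p_{n-q}(z)/p_n(z)$ converges for all sufficiently large $|z|$.
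\item[(b)] $K$ has finitely many components, and the equilibrium measure of each is an integer multiple of $1/q$.
\end{enumerate}
In this case $B^q$ is single valued on $D$, and $p_{n-q}/p_n\to B^q$ along a set of density $1$, uniformly on compact subsets of $\barc\setminus\ch(\mu)$.
\end{theorem}

\noindent\textit{Remark.} For $q=1$, condition (b) says exactly that $K$ is connected. For $K=\{|z^q-1|\le1\}$ we have $B^{-q}=z^q-1$, which gives the lemniscate result of \cite[Section 4]{Sim12}.

\begin{proof}
Let $A$ be a nonempty relatively open and closed subset of $K$. It meets $\partial K=\supp(\omega)$, so $\omega(A)>0$. The period of $\tilde g$ along a cycle in $D$ that winds once around $A$, and not around $K\setminus A$, is $2\pi\omega(A)$.

If (b) holds, then $D$ is finitely connected and all periods of $q\tilde g$ lie in $2\pi\bbZ$. Thus $\beta^q=1$, and $e_{-q}^\chi/e_0^\chi=B^q$ for every $\chi$. Now (\ref{torusrat}) gives (a) and the final assertion.

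Conversely, assume (a) and let $\bbP$ be a stationary limit. For each large $|z|$, the quantity $G_{0,-q}(z)/G_{00}(z)$ is continuous on the closure of $\{\sigma^{(n)}\}$. By (\ref{finite}) and (a), it is almost surely constant. Applying this on a countable set of $z$ with a finite accumulation point, we see that $\rho_0\rho_{-1}\cdots\rho_{1-q}$ is almost surely equal to one fixed meromorphic function $F$ on $D$. By Lemma \ref{lyap}, $\log|F|=-qg$. All periods of $q\tilde g$ therefore lie in $2\pi\bbZ$, so $\omega(A)$ is a positive integer multiple of $1/q$ for every $A$ as above.

If $K$ had more than $q$ components, it could be split into $q+1$ such sets, contradicting $\omega(K)=1$. So $K$ has at most $q$ components. Each of them is then open and closed in $K$, and (b) follows.
\end{proof}

\end{document}
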